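\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\hull}{\operatorname{hull}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\head}[1]{\medskip\centerline{\it #1}\nobreak\smallskip}
\numberwithin{equation}{section}

\begin{document}
\title{The Liquid-Vapor Phase Diagram of a Continuum Particle System\\ Away from the Critical Point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lebowitz, Mazel and Presutti proved liquid-vapor coexistence, in an interval of temperatures, for particles in $\R^d$, $d\ge2$, with a two-body Kac attraction and a four-body Kac repulsion. We remove the restriction on the temperature. For long but finite range we determine the phase diagram on any compact set of temperatures and chemical potentials that avoids the mean field critical point. There is one coexistence line. Off the line the Gibbs measure is unique. On it, every periodic Gibbs measure is a mixture of a liquid and a vapor, both Euclidean invariant and with exponentially decaying correlations. The same holds with a three-body repulsion.
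\end{abstract}

\section{Introduction}

A theory of the liquid-vapor transition should establish more than a jump in the density. It should show that the coexisting states are fluids, that no further phase accompanies them, and that the state is unique off the transition line. For lattice systems at low temperature, statements of this kind are well understood. The argument of Peierls \cite{P} grew into Pirogov-Sinai theory \cite{PS}. Zahradn\'{\i}k \cite{Z} proved that the theory finds all periodic phases, and uniqueness away from coexistence is known as well \cite{LM,BMPZ}.

Much less is known in the continuum. Ruelle's proof of demixing \cite{R} relies on a symmetry between two species. For one species, Kac, Uhlenbeck and Hemmer \cite{KUH} and Lebowitz and Penrose \cite{LP} derived the van der Waals-Maxwell theory in the limit where the range $\gamma^{-1}$ of the attraction is infinite. Lebowitz, Mazel and Presutti [LMP] \cite{LMP} reached finite range by stabilizing the system with a four-body repulsion. They constructed two phases for inverse temperatures $\beta_c<\beta<\beta_0$. At $\beta_0$ the mean field equation stops being a contraction, and the Dobrushin uniqueness condition used in their proof fails. They left the case $\beta\ge\beta_0$ open.

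Presutti's monograph \cite{Pr} develops the theory, including the structure of the translation invariant states, in the contractive regime. Pulvirenti and Tsagkarogiannis \cite{PT} added a hard core. For the continuum Potts model, De Masi, Merola, Presutti and Vignaud \cite{DMPV} replaced Dobrushin's condition by a finite size condition. More recently, first order transitions were obtained for a Kac pair potential adapted to a grid of boxes \cite{HJLP}, for saturated interactions \cite{DR}, and for specially constructed radial pair potentials \cite{OAI}. These last results show that a transition occurs, but they do not determine the set of states.

Here we prove the LMP theorem for every $\beta>\beta_c$ and determine the phase diagram around the coexistence line. The proof uses neither a contraction property nor a coarse grained Hamiltonian. Decay of correlations within a phase is deduced from the mere stability of the mean field minimizer. This step uses the Bochner identity for birth and death processes \cite{Boch}, in the manner of Helffer and Sj\"ostrand and with the exponential weights of Combes and Thomas \cite{HS}. Related arguments for pair potentials in the one phase region appear in \cite{new}. The Peierls bound comes from Finner's inequality \cite{F}. Contours are defined by auxiliary random labels, a device in the spirit of Edwards and Sokal \cite{ES}. Contour weights that depend on the particle configuration are taken from \cite{LMP}, the induction on stable contours from \cite{Z}, and the layer by layer approach to uniqueness from \cite{LM} and the work of Martirosyan cited there.

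\section{Definitions and Results}

\head{The Model}

Let $B(r)$ be the ball of unit volume centered at $r\in\R^d$, $d\ge2$, and let $R_0$ be its radius. Fix an integer $k\ge3$. The energy of a configuration $q=\{q_i\}$ is
\begin{equation}\label{H}
H_\gamma(q)=-\sum_{i_1<i_2}J^{(2)}_\gamma(q_{i_1},q_{i_2})+\sum_{i_1<\dots<i_k}J^{(k)}_\gamma(q_{i_1},\dots,q_{i_k}),
\end{equation}
where
\[
J^{(j)}_\gamma(q_1,\dots,q_j)=\gamma^{(j-1)d}\,\vol\big(B(\gamma q_1)\cap\dots\cap B(\gamma q_j)\big).
\]
The LMP model is the case $k=4$. A Gibbs measure at inverse temperature $\beta$ and chemical potential $\lambda$ is any solution of the DLR equations on locally finite configurations. No growth condition is imposed. It is \emph{periodic} if it is invariant under a lattice of translations of full rank.

\head{Mean Field Theory}

For $s\ge0$ put
\begin{equation}
u(s)=\beta\Big(-\lambda s-\frac{s^2}2+\frac{s^k}{k!}\Big)+u_0,\qquad f(s)=s\log s-s+1+u(s),
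\end{equation}
with the constant $u_0$ chosen so that $\min f=0$. Up to a constant, $f/\beta$ is the mean field free energy. The function $u''$ is increasing, and $f''=1/s+u''$ is strictly convex.

Let $\beta_c$ be the value of $\beta$ at which $\min f''=0$. It equals $(3/2)^{3/2}$ for $k=4$ and $4$ for $k=3$. For $\beta\le\beta_c$, $f$ is strictly convex. For $\beta>\beta_c$ it has at most two local minimizers $\rho_-<\rho_+$, and
\begin{equation}\label{slope}
\partial_\lambda\big(f(\rho_-)-f(\rho_+)\big)=\beta(\rho_+-\rho_-)>0 .
\end{equation}
Both are global minimizers at exactly one value $\lambda(\beta)$, where we call them $\rho_{\beta,\pm}$. The \emph{mean field line} is the graph of $\lambda(\beta)$ together with its end point, the critical point $(\beta_c,\lambda_c)$. Except at the critical point, $f''>0$ at every local minimizer, since $f''=0$ there would force $f'''=0$.

\head{The Main Result}

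Fix $\beta_c<\beta_1<\beta_2$ and a compact set $\mathcal K\subset(0,\infty)\times\R$ that meets the mean field line only at points with $\beta_1<\beta<\beta_2$. Every compact set that misses the critical point has this property for suitable $\beta_1,\beta_2$.

\begin{theorem}
There are $\gamma_0,C,m>0$ and, for each $0<\gamma<\gamma_0$, a continuous function $\lambda(\gamma,\cdot)$ on $[\beta_1,\beta_2]$ with the following properties.

(a) For $\beta\in[\beta_1,\beta_2]$ and $\lambda=\lambda(\gamma,\beta)$ there are two Gibbs measures $\mu^\pm$, with densities $\rho_{\gamma,\beta,-}<\rho_{\gamma,\beta,+}$, and
\[
|\lambda(\gamma,\beta)-\lambda(\beta)|+\sum_{\sigma=\pm}|\rho_{\gamma,\beta,\sigma}-\rho_{\beta,\sigma}|\le C\gamma^d .
\]
Every periodic Gibbs measure is a convex combination of $\mu^+$ and $\mu^-$.

(b) At every other point of $\mathcal K$ there is exactly one Gibbs measure.

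(c) The measures $\mu^\pm$ in (a), and the measure in (b), are extremal and invariant under all isometries of $\R^d$. Let $\mu$ be one of them. Let $F$ depend on the particles in a cube of side $a\gamma^{-1}$, $a\ge1$, and let $G$ depend on the particles at distance at least $R\gamma^{-1}$ from that cube. Then
\begin{equation}\label{mix}
|\mu(FG)-\mu(F)\mu(G)|\le C_\gamma\,a^{2d}\,\|F\|_\infty\|G\|_\infty\,e^{-mR}.
\end{equation}
\end{theorem}

For $k=4$, parts (a) and (c) contain the theorem of \cite{LMP}, without the condition $\beta<\beta_0$ and with $\gamma^d$ in place of an unspecified power of $\gamma$. In the present notation that condition reads $\rho|u''(\rho)|<1$ at $\rho=\rho_{\beta,\pm}$. We use only $\rho u''(\rho)>-1$, that is, $f''(\rho)>0$.

As in \cite{LMP}, $\gamma_0$ depends on the range of parameters. Nothing is claimed at the critical point, or as $\beta\to\infty$ with $\gamma$ fixed. Nonperiodic states on the line are not classified, and the many-body repulsion is still needed.

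\section{Scheme of Proof}

\head{Rescaling}

Measure lengths in units of $\gamma^{-1}$ and put $n=\gamma^{-d}$. Distances are taken in the sup norm, and $|\cdot|$ applied to a set denotes its cardinality. Constants $C,c>0$ do not depend on $n$, while $C_n,\epsilon_n>0$ may. We always take $n$ large.

Let $\Pi$ be the Poisson process of intensity $n$, and put
\[
s(r)=|q\cap B(r)|/n,\qquad (s)_j=s\Big(s-\frac1n\Big)\cdots\Big(s-\frac{j-1}n\Big).
\]
By \eqref{H}, the grand canonical weight relative to $\Pi$ is $\exp(-n\int u_n(s(r))\,dr)$, where
\[
u_n(s)=\beta\big(-\lambda s-(s)_2/2+(s)_k/k!\big)+u_0 .
\]
Inserting a particle at $x$ multiplies this weight by $\exp(-\int_{B(x)}Du_n(s(r))\,dr)$, where
\begin{equation}\label{ls}
Du_n(s)=n\big[u_n(s+1/n)-u_n(s)\big]=\beta\Big(-\lambda-s+\frac{(s)_{k-1}}{(k-1)!}\Big)\ge-C .
\end{equation}
Hence the $j$-th correlation function is at most $(Cn)^j$, in every Gibbs measure and in every finite volume Gibbs kernel. In particular, in a Gibbs measure each moment of $s(r)$ is bounded uniformly in $n$.

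\head{Two Regimes}

In the \emph{strip} $\beta\in[\beta_1,\beta_2]$, $|\lambda-\lambda(\beta)|\le n^{-1/2}$, let $S=\{-,+\}$ and let $\rho_\pm$ be the two local minimizers of $f$. At all other points of $\mathcal K$, let $S$ have a single element $\sigma$ and let $\rho_\sigma$ be the global minimizer. By compactness, $c\le\rho_\sigma\le C$ and $f''(\rho_\sigma)\ge c$.

Fix a small $\zeta>0$ and put $I_\sigma=[\rho_\sigma-\zeta,\rho_\sigma+\zeta]$. By compactness and \eqref{slope},
\begin{equation}\label{gap}
nf(s)\ge K\quad\text{if }|s-\rho_\sigma|\ge\zeta/4\text{ for all }\sigma\in S .
\end{equation}
In the strip $K=cn$ and $f(\rho_\sigma)\le Cn^{-1/2}$. Outside it $K=cn^{1/2}$ and $f(\rho_\sigma)=0$.

\head{Penalty Functions}

Let $\psi_\sigma\ge0$ be the $C^1$ convex function on $[0,\infty)$ that vanishes on $I_\sigma$ and satisfies $\psi_\sigma''=\max(-u'',0)$ outside $I_\sigma$. Write
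\[
u_n+\psi_\sigma=h_\sigma+g_\sigma,\qquad h_\sigma(s)=u(\rho_\sigma)-(s-\rho_\sigma)\log\rho_\sigma .
\]
Since $f'(\rho_\sigma)=0$, $h_\sigma$ is the tangent to $u$ at $\rho_\sigma$. Fix a constant $M\ge1+\sup\rho_\sigma$. On $[0,3M]$,
\begin{equation}\label{g}
|g_\sigma''|\le C,\qquad |g_\sigma'|\le C|s-\rho_\sigma|+C/n,\qquad |g_\sigma|\le C(s-\rho_\sigma)^2+C/n .
\end{equation}
Let $m_\sigma=\sup\max(-g_\sigma'',0)$ and $z_\sigma=\rho_\sigma\exp(\sup\max(-g_\sigma',0))$, with suprema over $[0,3M]$. If $\zeta$ is small enough, there is $c_0>0$ such that
\begin{equation}\label{stab}
z_\sigma\le C,\qquad m_\sigma z_\sigma\le1-4c_0 .
\end{equation}
Indeed, if $u''(\rho_\sigma-\zeta)\ge0$, then $u+\psi_\sigma$ is convex and $m_\sigma\le C/n$. Otherwise $u+\psi_\sigma$ is linear to the left of $I_\sigma$ and convex to its right. Then
\[
z_\sigma\le\rho_\sigma e^{C\zeta+C/n},\qquad m_\sigma\le\max(-u''(\rho_\sigma),0)+C\zeta+C/n,
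\]
and \eqref{stab} follows from $f''(\rho_\sigma)\ge c$.

In the strip we also have
\begin{equation}\label{psi}
\psi_-(s)+\psi_+(s)\ge c\quad\text{for all }s\ge0 .
\end{equation}
To see this, let $s_*$ be the local maximizer of $f$. Then $u''(s_*)\le-1/s_*$, so $\psi_\pm''\ge c$ on a fixed interval around $s_*$ lying between $I_-$ and $I_+$. Thus $\psi_-\ge c$ to the right of $s_*$, and $\psi_+\ge c$ to its left.

\head{Cells, Blocks and Labels}

Partition space into \emph{cells}, cubes of a small fixed side $\delta$ chosen after $\zeta$. A cell is \emph{capped} if it holds at most $Mn\delta^d$ particles. If all cells meeting $B(r)$ are capped, then $s(r)\le2M$. Group the cells into cubic \emph{blocks} of side $\ell\in3\delta\mathbb N$, with $\log^2n\le\ell\le2\log^2n$. Put
\[
\eta=e^{-n},\qquad T=n^{1/3}.
\]
For a block $b$ and $\sigma\in S$ define
\[
\pi_b^\sigma(q)=(1-2\eta)\,e^{-n\int_b\psi_\sigma(s(r))dr}\;\mathbf 1\{\text{all cells within distance $R_0$ of $b$ are capped}\},
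\]
and let $\pi_b^0=1-\sum_{\sigma\in S}\pi_b^\sigma$. In the strip, \eqref{psi} shows that one of the two exponentials is at most $\eta$. So in both regimes $\pi_b^0\ge\eta$.

Given $q$, assign to the blocks independent \emph{labels} $\tau_b\in S\cup\{0\}$ with probabilities $\pi_b^{\tau_b}(q)$. This does not change the law of the particles. The joint weight is
\begin{equation}\label{joint}
e^{-n\int u_n(s(r))dr}\prod_b\pi_b^{\tau_b}(q).
\end{equation}
Where the labels equal $\sigma$, the cells are capped and the energy density is $h_\sigma+g_\sigma$. The linear part $h_\sigma$ merely changes the Poisson intensity from $n$ to $n\rho_\sigma$.

Section 4 shows that such one phase systems have exponentially decaying correlations. Section 5 proves a Peierls bound for the contours of the labels, and Section 6 identifies the stable labels. Section 7 constructs a Gibbs measure for each stable label, and Section 8 completes the proof.

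\section{Decay of Correlations in One Phase}

Fix $\sigma\in S$ and drop it from the notation. A \emph{reference system} is a probability measure on capped configurations in a bounded union of cells $D$. A capped configuration is frozen outside $D$. The density relative to the Poisson process of intensity $n\rho$ is proportional to $e^{-U}$, where
\[
U(q)=n\int t(r)\,g(s(r))\,dr-\sum_X\Phi_X(q).
\]
Here $0\le t\le1$ has bounded support, the sum is over finitely many unions of cells $X\subset D$, $\Phi_X$ depends only on $q\cap X$, and
\begin{equation}\label{Phi}
\sup_x\sum_{X\ni x}e^{2\diam X}\|\Phi_X\|_\infty\le n^{-2}.
\end{equation}
The system is \emph{free} if $t(r)=0$ whenever $B(r)\not\subset D$. Write $E$ for its expectation, and put
\[
\nabla_xF(q)=F(q+x)-F(q),\qquad c(x,q)=n\rho\,e^{-\nabla_xU(q)}\,\mathbf 1\{q+x\text{ is capped}\}.
\]
For a function $a_x(q)$ let $\|a\|^2=E\int_Dc(x,q)\,a_x(q)^2dx$. Note that $c(x,q)\le nz\exp(2n^{-2})$.

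\begin{lemma}\label{cov}
There is $\kappa>0$ such that, in every reference system, if bounded functions $F,G$ depend on the particles in $A,A'$ respectively, then
\[
|\Cov(F,G)|\le Ce^{-\kappa\dist(A,A')}\,\|\nabla F\|\,\|\nabla G\| .
\]
\end{lemma}

\begin{proof}
Consider the birth and death generator
\[
LF(q)=\sum_{y\in q\cap D}\big(F(q-y)-F(q)\big)+\int_Dc(y,q)\nabla_yF(q)\,dy .
\]
Because of the caps, it is a bounded operator. It is reversible, and $-E[G\,LF]=\langle\nabla F,\nabla G\rangle$ in the scalar product of $\|\cdot\|$. The process reaches the empty configuration in unit time with a probability bounded below, so $F_v=e^{vL}F$ tends uniformly to $EF$. Hence
\begin{equation}\label{rep}
\Cov(F,G)=\int_0^\infty\langle\nabla F_v,\nabla G\rangle\,dv .
\end{equation}

Let $a=\nabla F_v$. When $c(x,q)>0$, direct substitution gives
\begin{equation}\label{comm}
\nabla_xLF_v=L^xa_x-a_x-\int_Dc(y,q)\,W(x,y)\,a_y\,dy .
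\end{equation}
Here $L^x$ is the generator with birth rates $c(y,q+x)$, and
\[
W=1-(1-P)e^{-\nabla_x\nabla_yU},
\]
where $P(x,y)$ is the indicator that $x$ and $y$ lie in one cell with room for exactly one more particle. The product $c(x,q)c(y,q+x)$ is symmetric in $x,y$. Therefore $L^x$ is reversible, and so nonpositive, for the reference measure multiplied by $c(x,\cdot)$.

Let $\omega(x)=\exp(\kappa\dist(\text{cell of }x,A))$ and $b_x=c(x,q)^{1/2}\omega(x)a_x$. By \eqref{comm},
\[
\frac12\frac d{dv}\|\omega a\|^2\le-E\Big[\int b_x^2\,dx+\iint\sqrt{c(x,q)c(y,q)}\;W(x,y)\,\frac{\omega(x)}{\omega(y)}\,b_xb_y\,dx\,dy\Big].
\]
We bound the double integral for fixed $q$, with constants independent of $\delta$ and of $\kappa\le1$. Write $W=P+W_0+W_1$, where
\[
W_0(x,y)=\frac1n\int t(r)\,D^2g(s(r))\,\mathbf 1\{x,y\in B(r)\}\,dr
\]
and $D^2$ is the square of the difference quotient in \eqref{ls}. Then $D^2g\ge-m_\sigma$ and $|W_0|\le C/n$. By \eqref{Phi}, $|\nabla_x\nabla_yU-W_0|\le4n^{-2}e^{-2|x-y|}$. Consequently
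\[
|W_1|\le Cn^{-2}e^{-2|x-y|}+Cn^{-1}P .
\]

The term $P$ contributes a sum of squares, since $\omega$ is constant on cells. By the Schur test, $W_1$ contributes at most $C(n^{-1}+\delta^d)\int b^2$ in absolute value. In the term $W_0$, replacing $\omega(x)/\omega(y)$ by $1$ costs at most $C\kappa\int b^2$. What remains is
\[
\frac1n\int t(r)\,D^2g(s(r))\Big(\int_{B(r)\cap D}\sqrt{c(x,q)}\,b_x\,dx\Big)^2dr\ \ge\ -m_\sigma z\exp(2n^{-2})\int b^2 ,
\]
by the Cauchy-Schwarz inequality and $\vol B(r)=1$.

By \eqref{stab}, for small $\delta$ and $\kappa$ we obtain $\|\omega\nabla F_v\|\le e^{-c_0v}\|\omega\nabla F\|=e^{-c_0v}\|\nabla F\|$. Now use $|\langle\nabla F_v,\nabla G\rangle|\le\|\omega\nabla F_v\|\,\|\omega^{-1}\nabla G\|$ in \eqref{rep}.
\end{proof}

Write $A_R$ for the $R$-neighborhood of $A$.

\begin{lemma}\label{comp}
Let $F$ depend on the particles in a cube $A$ of side $a\ge1$. Suppose that two reference systems have domains containing $A_R$, the same $t$ on $A_R$, and the same $\Phi_X$ for $X\subset A_R$. Then their expectations of $F$ differ by at most $Cn\,a^{2d}\|F\|_\infty e^{-\kappa R/2}$.
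\end{lemma}

\begin{proof}
Let $A'$ be the union of the cells contained in $A_R$. In each system, switch off linearly those $t(r)$ with $B(r)\not\subset A'$ and those $\Phi_X$ with $X\not\subset A'$. The two resulting systems have the same marginal on $A'$.

Along the way, the derivative of $EF$ is a sum of covariances of $F$ with the terms being switched off. These are $\Phi_X$ and terms $G_\Delta=n\int_\Delta t\,g(s(r))\,dr$, with the integral restricted to the relevant part of a cell $\Delta$. We have
\[
\|\nabla F\|^2\le Cna^d\|F\|^2_\infty,\qquad\|\nabla G_\Delta\|^2\le Cn,\qquad\|\nabla\Phi_X\|^2\le Cn\vol(X)\|\Phi_X\|_\infty^2 .
\]
Assign each $X$ to one of its cells $\Delta$ outside $A'$, and use $\dist(A,X)\ge\dist(A,\Delta)-\diam X$. By Lemma \ref{cov} and \eqref{Phi}, the derivative is at most $Cna^{d/2}\|F\|_\infty\sum_\Delta e^{-\kappa\dist(A,\Delta)}$, summed over cells with $\dist(A,\Delta)\ge R-C$. This gives the claim.
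\end{proof}

\begin{lemma}\label{conc}
Suppose either that the system is free and $B(r)\subset D$, or that $\Phi=0$ and $\dist(r,D^c)\ge\ell/5$. Then
\[
E(s(r)-\rho)^2\le C/n,\qquad |E\,g(s(r))|\le C/n .
\]
\end{lemma}

\begin{proof}
Consider first a free system. Replace $U$ by $vU$, $0\le v\le1$, and let $N(v)=\sup_r|E_vs(r)-\rho|$, over $r$ with $B(r)\subset D$. Since $\|\nabla s(r)\|^2\le C/n$, Lemma \ref{cov} gives $\operatorname{Var}s(r)\le C/n$. Then \eqref{g} gives $\|\nabla G_\Delta\|^2\le C(nN(v)^2+1)$. Applying Lemma \ref{cov} again and summing over $\Delta$ and $X$,
\[
\Big|\frac d{dv}E_vs(r)\Big|=|\Cov_v(s(r),U)|\le C\big(N(v)+n^{-1/2}\big).
\]
At $v=0$ the system is a capped Poisson process, so $N(0)\le Ce^{-cn}$. Gronwall's inequality yields $N(1)\le Cn^{-1/2}$. This proves the first bound, and the second follows from \eqref{g}.

In the other case, compare with the free system in $D$ by Lemma \ref{comp}. The error $Cne^{-c\ell}$ is less than $1/n$.
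\end{proof}

\section{Contours and the Peierls Estimate}

\head{Contours}

Identify blocks with points of $\mathbb Z^d$, with the sup metric $d(\cdot,\cdot)$. Blocks at distance $1$ are adjacent, and connectedness refers to this adjacency. A block is \emph{$\sigma$-correct}, $\sigma\in S$, if it and all adjacent blocks have label $\sigma$. It is \emph{incorrect} if it is $\sigma$-correct for no $\sigma$. A \emph{contour} $\Gamma$ is a finite connected component $\bar\Gamma$ of the incorrect blocks, together with its labels. We write $|\Gamma|=|\bar\Gamma|$.

We use the standard geometry of contours \cite[Ch.~7]{FV}. In each component of $\bar\Gamma^c$, the blocks adjacent to $\bar\Gamma$ are correct and have a common label. The label of the unbounded component is the \emph{type} of $\Gamma$. The bounded components are $\Int_j\Gamma$, with labels $\sigma_j$. Their union with $\bar\Gamma$ is $\hull\Gamma$. A contour is \emph{external} if it is not in the interior of another. At most $C^N$ contours of size $N$ have a given block in their hull.

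For a finite set of blocks $V$, let $\partial V$ be the set of its blocks adjacent to $V^c$, and let $V^\circ=\{b:d(b,V^c)\ge3\}$. Call $V$ \emph{simple} if $V^c$ is connected. Each $\Int_j\Gamma$ is simple. A contour \emph{lies in} $V$ if $d(\hull\Gamma,V^c)\ge2$.

\head{Ensembles}

The \emph{$\sigma$-ensemble} in $V$ is given by the weight \eqref{joint}, with particles in $V$, labels $\sigma$ outside $V$, and all contours lying in $V$. For simple $V$ this means that the labels are $\sigma$ outside $V^\circ$ and arbitrary on $V^\circ$. We allow two kinds of boundary conditions.

The first is a capped configuration \emph{frozen} outside $V$. It arises from the following Markov property. In a labelled Gibbs measure, or deep inside a larger ensemble, condition on the particles outside a simple set $V$ and on the labels outside $V^\circ$. If the labels on $V\setminus V^\circ$ and on the blocks adjacent to $V$ are $\sigma$, the conditional law is a $\sigma$-ensemble in $V$.

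The second is the \emph{free} boundary condition. There are no particles outside $V$, and only the factors $\pi_b$ with $b\in V$ are kept. Points $r$ with $B(r)\cap V=\emptyset$ contribute no energy. When $B(r)$ meets both $V$ and $V^c$, the energy density $u_n+\psi_\sigma$ at $r$ is replaced by
\begin{equation}\label{free}
-s(r)\log\rho_\sigma+\big(u(\rho_\sigma)+\rho_\sigma\log\rho_\sigma\big)\vol(B(r)\cap V).
\end{equation}
Summed over the pieces of a partition of $B(r)$, these expressions give $h_\sigma(s(r))$.

Let $Z^\sigma(V)$ be the free partition function. Let $Z^\sigma(V)[G]$ be the same with a function $G$ of the labels inserted, and let $Z_0^\sigma(V)$ be the term with all labels equal to $\sigma$. Let $Z(\Gamma)$ be the free partition function in $\bar\Gamma$ with the labels of $\Gamma$. In it, \eqref{free} is used with the label of the blocks that $B(r)$ meets.

Changing the Poisson intensity to $n\rho_\sigma$ gives
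\begin{equation}\label{Z0}
Z_0^\sigma(V)=e^{-(n\ell^df(\rho_\sigma)+\epsilon)|V|}\;E_0\exp\Big(-n\int_{B(r)\subset V}g_\sigma(s(r))\,dr\Big).
\end{equation}
Here $E_0$ refers to the capped Poisson process. The number $\epsilon\in[0,1]$ comes from the caps and the factor $1-2\eta$, and does not depend on $V$. By Jensen's inequality and Lemma \ref{conc},
\begin{equation}\label{low}
Z_0^\sigma(V)\ge e^{-\ell^d(nf(\rho_\sigma)+C)|V|}.
\end{equation}

\begin{lemma}[Cutting]\label{cut}
Fix the labels, and let $\Sigma$ be the surface of a finite set of blocks $V$. Suppose that at each face of $\Sigma$ at least one of the two blocks is correct. Suppose that all particles within distance $\ell/3$ of $\Sigma$ are integrated over. Then imposing free boundary conditions on both sides of $\Sigma$ factorizes the integral of \eqref{joint}, and changes its logarithm by at most $C\ell^{d-1}|V|$.
\end{lemma}

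\begin{proof}
The change consists of removing $g_\sigma(s(r))$ for those $r$ whose ball meets $\Sigma$, where $\sigma$ is the local label. Remove these terms linearly. The derivative of the logarithm is $n\int E\,g_\sigma(s(r))\,dr$, over a set of volume at most $C\ell^{d-1}|V|$. For each such $r$, condition on the particles outside the cells within distance $\ell/4$ of $r$. All nearby labels are $\sigma$, so the conditional law is a reference system with $\Phi=0$. Lemma \ref{conc} bounds the expectation by $C/n$.
\end{proof}

\head{The Peierls Estimate}

We need a continuum form of Finner's inequality. Let $\phi_r$, for $r$ in a bounded set, be jointly measurable functions of $q\cap B(r)$ with values in $(-\infty,\infty]$. Assume that they are bounded below for each $q$ and that $\Pi[e^{-\phi_r}]$ is bounded. Then
\begin{equation}\label{finner}
\log\Pi\big[e^{-\int\phi_r\,dr}\big]\le\int\log\Pi\big[e^{-\phi_r}\big]\,dr .
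\end{equation}
Finner's theorem \cite{F} concerns functions $F_i\ge0$ on a finite product of probability spaces. It states that $E\prod F_i^{\alpha_i}\le\prod(EF_i)^{\alpha_i}$, provided that for each coordinate the exponents $\alpha_i>0$ of the functions depending on it sum to at most $1$.

To deduce \eqref{finner}, take as coordinates the configurations in the cubes of a fine grid. Group the points $r$ into sets $Q_i$ according to the grid cubes that $B(r)$ meets. Let $F_i$ be the exponential of minus the average of $\phi_r$ over $Q_i$. The exponents $\alpha_i=\vol(Q_i)/(1+\epsilon)$ are admissible once the grid is fine enough. By H\"older's inequality, $\log\Pi[F_i]$ is at most the average of $\log\Pi[e^{-\phi_r}]$ over $Q_i$. Let $\epsilon\to0$ and use Fatou's lemma.

\begin{lemma}\label{peierls}
For every contour, $Z(\Gamma)\le\exp\big\{-\big(4T+n\ell^d\max_{\sigma\in S}f(\rho_\sigma)\big)|\Gamma|\big\}$.
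\end{lemma}

\begin{proof}
Call a cell \emph{$\sigma$-good} if its particle number divided by $n\delta^d$ is within $\zeta/2$ of $\rho_\sigma$. A \emph{defect} is a pair of adjacent cells that are not both $\sigma$-good for one $\sigma\in S$.

Consider first a single ball. From $N!\ge(N/e)^N$ and $n|u_n-u|\le C(1+s^{k-1})$, the contribution of $N$ particles to $\Pi[e^{-nu_n(s(r))}]$ is at most $Ce^{-nf(N/n)/2}$. Given $N$, the particles are independent and uniform in $B(r)$. If $|N/n-\rho_\sigma|\le\zeta/4$ for some $\sigma\in S$, a given pair of adjacent cells in $B(r)$ is therefore a defect with probability at most $e^{-cn}$. With \eqref{gap} this gives
\begin{equation}\label{ball}
\Pi[e^{-nu_n(s(r))}]\le Cn,\qquad\Pi[e^{-nu_n(s(r))};\text{ the pair is a defect}]\le Cne^{-cK}.
\end{equation}

A \emph{witness} is either a block with label $0$, or a cube of side $\ell$ centered at a vertex shared by blocks labelled $+$ and $-$. Every block of $\bar\Gamma$ is within distance $2\ell$ of a witness that is at distance at least $\ell/2$ from $\bar\Gamma^c$. Choose at least $c|\Gamma|$ such witnesses at mutual distances at least $\ell$.

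Suppose there is no defect among the cells within distance $R_0$ of a witness $Q$. Then these cells are all $\sigma$-good for one $\sigma$. They are capped, and, $\delta$ being small, $s(r)\in I_\sigma$ on $Q$. If $Q$ is a block with label $0$, then $\pi_Q^\sigma=1-2\eta$ and so $\pi^0_Q\le2\eta$. In the other case a part of $Q$ of volume $(\ell/2)^d$ has the label opposite to $\sigma$. By \eqref{psi}, its penalty supplies a factor at most $\eta$. Hence the product of the factors $\pi_b$ is at most
\[
\prod_Q\Big(2\eta+\sum_{\text{pairs near }Q}\mathbf 1\{\text{the pair is a defect}\}\Big).
\]

Expand this product and apply \eqref{finner} to each term. Attach the indicator of each selected defect to all $r$ whose ball contains both its cells. These sets of $r$ are disjoint, and each has volume at least $1/2$. A point $r$ with energy density \eqref{free} has one ball integral $\exp(-nf(\rho_\sigma)\vol(B(r)\cap\bar\Gamma))\le1$. By \eqref{ball},
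\[
Z(\Gamma)\le(Cn)^{\ell^d|\Gamma|}\big(2\eta+C\ell^de^{-cK}\big)^{c|\Gamma|}.
\]
In both regimes $K$ is of larger order than $T+\ell^d\log n+n\ell^d\max_\sigma f(\rho_\sigma)$. The lemma follows.
\end{proof}

\head{Contour Weights}

Let $\Gamma$ have type $\sigma$, and let $\Gamma^+$ be the $\ell/3$-neighborhood of its hull. Freeze a capped configuration $q$ outside $\Gamma^+$, and put labels $\sigma$ outside the hull. Define $w_\Gamma(q)$ as the ratio of two partition functions in $\Gamma^+$. In both, the labels on the sets $(\Int_j\Gamma)^\circ$ are summed over. In the numerator the other labels are those prescribed by $\Gamma$. In the denominator they all equal $\sigma$.

The weight $w_\Gamma\ge0$ depends only on the particles outside $\Gamma^+$ and within distance $2R_0$ of it. Cut the numerator and the denominator along the surface of $\bar\Gamma$. The outer pieces cancel. Lemmas \ref{cut} and \ref{peierls} and \eqref{low} then give
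\begin{equation}\label{w}
w_\Gamma(q)\le e^{-3T|\Gamma|}\prod_j\frac{Z^{\sigma_j}(\Int_j\Gamma)}{Z^\sigma(\Int_j\Gamma)} .
\end{equation}
Since the cutting is done for fixed labels, \eqref{w} remains true when functions of the interior labels are inserted in the numerators on both sides.

In a $\sigma$-ensemble the sets $\Gamma^+$ of the external contours are at least $\ell/3$ apart. We may therefore integrate over each of them separately and replace each numerator by $w_\Gamma$ times the denominator. Repeat this inside the interiors. The partition function of the ensemble becomes the integral of the weight with all labels $\sigma$, multiplied by
\begin{equation}\label{Xi}
\Xi_V(q)=\sum_{\{\Gamma_i\}}\prod_iw_{\Gamma_i}(q).
\end{equation}
The sum is over families of contours of type $\sigma$ lying in $V$, with supports at mutual distances at least $2$. We call the resulting probability measure on pairs $(q,\{\Gamma_i\})$ the \emph{contour model}. By construction, the external contours and the particles outside their sets $\Gamma^+$ have the same joint law in the contour model as in the ensemble.

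\section{Pressures and Stable Phases}

Let $\hat w_\Gamma=\min(w_\Gamma,e^{-T|\Gamma|})$. Define $\hat\Xi_V$ and $\hat Z^\sigma(V)\le Z^\sigma(V)$ by using $\hat w$ in \eqref{Xi}.

The convergence theorem for cluster expansions (\cite{KP}, \cite[Ch.~5]{FV}) gives a constant $T_0(d)$ with the following property. If all weights are at most $e^{-T_0|\Gamma|}$, the logarithm of \eqref{Xi} is an absolutely convergent sum over connected clusters of contours. The absolute values of the terms whose cluster meets a given block sum to at most $1$.

Apply this for fixed $q$. Group the clusters according to the union $X$ of their supports and the adjacent blocks. This gives
\[
\log\hat\Xi_V=\sum_X\Phi_X .
\]
A cluster of total size $N$ has $\diam X\le C\ell N$ and a spare factor $e^{-(T-T_0)N}$. Hence \eqref{Phi} holds. Moreover, $\Phi_X$ does not depend on $V$ as long as $V$ contains a cube containing $X$. Thus the particles of the truncated contour model form a reference system.

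\begin{lemma}\label{press}
There are numbers $p_\sigma=-\ell^d\big(nf(\rho_\sigma)+O(1)\big)$ and $B_0\le C\ell^d$ such that, for every finite $V$,
\[
\big|\log\hat Z^\sigma(V)-p_\sigma|V|\big|\le B_0|\partial V| .
\]
In the strip, $p_\pm$ are continuous in $(\beta,\lambda)$.
\end{lemma}

\begin{proof}
As in \eqref{Z0},
\[
\log\hat Z^\sigma(V)=-(n\ell^df(\rho_\sigma)+\epsilon)|V|-\int_0^1E_v(U)\,dv ,
\]
where $E_v$ is the free reference system with energy $vU$. Write $U=\sum_bU_b$. Here $U_b$ contains the integral over $b$ and those $\Phi_X$ whose lexicographically first block is $b$. By Lemma \ref{conc}, $|E_vU_b|\le C\ell^d$.

Suppose two domains both contain all blocks within distance $j\ge10$ of $b$. Discard from $U_b$ the terms reaching beyond distance $j/2$, using \eqref{Phi}, and apply Lemma \ref{comp} to the rest. The two values of $E_vU_b$ differ by at most $Cn^2(j\ell)^{3d}e^{-cj\ell}\le e^{-j}$. So $E_vU_b$ has an infinite volume limit, independent of $b$. The deviations from this limit sum over $b\in V$ to at most $C\ell^d|\partial V|$.

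In the strip, $\hat Z^\sigma(V)$ is continuous in $(\beta,\lambda)$ by dominated convergence. Hence $p_\sigma$ is a uniform limit of continuous functions.
\end{proof}

Put $p=\max_\sigma p_\sigma$ and $a_\sigma=p-p_\sigma$. Then $|p|\le C\ell^d$. Call $\sigma$ \emph{stable} if $a_\sigma=0$. There is at most one unstable label. Let $\theta=\min(1,a_\sigma/2)$ if $\sigma$ is unstable, and $\theta=1$ if all labels are stable.

A contour of type $\sigma$ is \emph{small} if $a_\sigma\diam\bar\Gamma\le T$, with the diameter measured in blocks. Otherwise it is \emph{large}. Contours of stable type are all small.

For a configuration of the $\sigma$-ensemble in a simple set $V$, let $\mathcal G$ be the family of large external contours. Let $\Ext$ be the set $V$ with their hulls removed. Define recursively
\[
Y_V=\begin{cases}0,&\sigma\text{ stable},\\ |\Ext|+\sum_{\Gamma\in\mathcal G}Y_\Gamma,&\sigma\text{ unstable},\end{cases}
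\qquad\quad Y_\Gamma=|\Gamma|+\sum_jY_{\Int_j\Gamma}.
\]
The recursion stops at interior components with a stable label. We call these the \emph{stable regions} $V_i$ of $\Gamma$. They cover all of $\hull\Gamma$ except $Y_\Gamma$ blocks, and $\sum_i|\partial V_i|\le3^dY_\Gamma$. Let $w_\Gamma^\theta\ge w_\Gamma$ be the weight with $e^{\theta Y_\Gamma}$ inserted in the numerator.

\begin{proposition}\label{ind}
For every simple $V$ and every $\sigma\in S$,
\begin{equation}\label{up}
Z^\sigma(V)[e^{\theta Y_V}]\le e^{p|V|+B_0|\partial V|}.
\end{equation}
Every small contour satisfies $w^\theta_\Gamma\le e^{-T|\Gamma|}$.
\end{proposition}

\begin{proof}
We use induction on $|V|$. Let $\Gamma$ be a small contour of type $\sigma$ lying in $V$. We have
\[
\sum_j|\Int_j\Gamma|\le|\Gamma|\diam\bar\Gamma,\qquad\sum_j|\partial\Int_j\Gamma|\le3^d|\Gamma| .
\]
In \eqref{w}, bound the numerators by \eqref{up}, and the denominators by $Z^\sigma\ge\hat Z^\sigma$ and Lemma \ref{press}. This gives
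\[
w_\Gamma^\theta\le\exp\big\{(-3T+1+a_\sigma\diam\bar\Gamma+2\cdot3^dB_0)|\Gamma|\big\}\le e^{-T|\Gamma|}.
\]
So small contours lying in $V$ are not truncated. If $\sigma$ is stable, then $Z^\sigma(V)=\hat Z^\sigma(V)$, and \eqref{up} follows.

Let $a=a_\sigma>0$. Fix $\mathcal G$ and cut along its contours. In $\Ext$ all external contours are small. Hence so are all contours in the representation \eqref{Xi} of this piece, and it contributes at most $\hat Z^\sigma(\Ext)$. Also $|\partial\Ext|\le|\partial V|+3^d\sum_{\mathcal G}|\Gamma|$. Lemmas \ref{cut}, \ref{peierls} and \ref{press}, with the induction hypothesis, give
\[
Z^\sigma(V)[e^{\theta Y_V}]\le e^{p|V|+B_0|\partial V|}\sum_{\mathcal G}e^{-a|\Ext|/2}\prod_{\Gamma\in\mathcal G}e^{-T|\Gamma|}.
\]

To bound the sum, scan $V$ in lexicographic order. The first block not yet covered either belongs to $\Ext$, with weight $e^{-a/2}$, or is the first block of the hull of a large contour. A large contour has $|\Gamma|\ge T/a$. So the second alternative has total weight at most
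\[
2e^{-\frac T2\max(1,T/a)}\le\tfrac14\min(a,1)\le1-e^{-a/2}.
\]
Each step of the scan has total weight at most $1$. Hence so does the sum.
\end{proof}

Let $\sigma$ be stable, and consider any $\sigma$-ensemble in a simple set. Replace the numerators of prescribed external contours by $w^\theta_\Gamma$ times the denominators. The denominators yield part of the partition function, so
\begin{equation}\label{ext}
E\Big[\prod_ie^{\theta Y_{\Gamma_i}};\ \Gamma_1,\Gamma_2,\dots\text{ are external contours}\Big]\le\prod_ie^{-T|\Gamma_i|}.
\end{equation}
For a finite set of blocks $J$, let $Y^J$ be the sum of $Y_\Gamma$ over the external contours whose hull meets $J$. Summing \eqref{ext} gives
\begin{equation}\label{YJ}
E\,e^{\theta Y^J}\le\Big(1+\sum_{\Gamma:\,0\in\hull\Gamma}e^{-T|\Gamma|}\Big)^{|J|}\le e^{|J|}.
\end{equation}

\section{The Pure Phases}

\begin{proposition}\label{pure}
For each stable $\sigma$ there is a Gibbs measure $\mu^\sigma$ with the following properties. If $F$ depends on the particles in a cube $A$ of side $a\ge1$, then every $\sigma$-ensemble in a simple set $V\supset A_R$ satisfies
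\begin{equation}\label{ins}
|E_VF-\mu^\sigma(F)|\le C_n\,a^{2d}\|F\|_\infty e^{-cR}.
\end{equation}
The measure $\mu^\sigma$ is invariant under $\ell\mathbb Z^d$, satisfies \eqref{mix}, and is extremal. For all $r$,
\begin{equation}\label{second}
\mu^\sigma\big[(s(r)-\rho_\sigma)^2(1+s(r))^{2k}\big]\le C/n .
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $R/\ell$ is large, by adjusting $C_n$. Let $\tilde F$ be the conditional expectation of $F$ given the external contours and the particles outside their sets $\Gamma^+$. It depends only on the external contours with $\Gamma^+\cap A\ne\emptyset$, and on the particles in $A$ or within distance $2R_0$ of those sets $\Gamma^+$. Passing to the contour model gives
\[
E_VF=\nu_V(\Psi_V).
\]
Here $\nu_V$ is the particle marginal of the contour model, which is a reference system. The function $\Psi_V(q)$ is the mean of $\tilde F$ in the gas of contours \eqref{Xi} at fixed $q$.

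Let $V'$ be a box of blocks with $A_{R/4}\subset V'\subset A_{R/4+\ell}$. We claim that
\begin{equation}\label{swap}
\|\Psi_V-\Psi_{V'}\|_\infty\le Ca^d\|F\|_\infty e^{-cTR/\ell}.
\end{equation}
At fixed $q$, sample the gases in $V$ and $V'$ independently. Join two contours of these samples if their supports are at distance at most $1$. Consider the components that contain a contour with $\Gamma^+\cap A\neq\emptyset$. If all their contours lie in $V'$, exchange these components between the samples. This is a weight preserving involution that exchanges the two values of $\tilde F$.

Otherwise there is a chain of joined contours, of total size $N\ge cR/\ell$, starting from one with $\Gamma^+\cap A\ne\emptyset$. There are at most $a^dC^N$ such chains, and each has probability at most $e^{-TN}$. This proves \eqref{swap}.

The function $\Psi_{V'}$ depends only on the particles in $V'$. Any two of the measures $\nu_V$ with $V\supset A_R$ satisfy the hypothesis of Lemma \ref{comp} on the $R/2$-neighborhood of $V'$. Hence their values of $E_VF$ differ by at most the right side of \eqref{ins}. So the ensembles converge locally in total variation to a measure $\mu^\sigma$, which is $\ell\mathbb Z^d$-invariant and satisfies \eqref{ins}. Summing over the labels in $V^\circ$ restores the original weight, so $\mu^\sigma$ satisfies the DLR equations.

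To prove \eqref{mix}, work in a very large ensemble. Take a box of blocks $V_1$ with $A_{R/2}\subset V_1\subset A_{R/2+\ell}$. Remove from $V_1$ the hulls of the external contours that do not lie in $V_1$. The remaining set $V_2$ is simple. By \eqref{ext}, it contains $A_{R/4}$ except with probability $C(a+R)^de^{-cTR/\ell}$. Given $V_2$ and everything outside it, the law in $V_2$ is a $\sigma$-ensemble. Now \eqref{ins} yields \eqref{mix} for local $G$, and approximation extends it to all bounded $G$. It follows that $\mu^\sigma$ is tail trivial, hence extremal.

Finally, by \eqref{ext} the block containing $r$ is $\sigma$-correct except with probability $e^{-T/2}$. When it is, $s(r)\le2M$, and Lemma \ref{conc} applies after conditioning as in Lemma \ref{cut}. In the limit we get
\[
\mu^\sigma(s(r)>2M)\le e^{-T/2},\qquad\mu^\sigma[(s(r)-\rho_\sigma)^2;\,s(r)\le2M]\le C/n .
\]
The moment bounds that follow from \eqref{ls}, with the Cauchy-Schwarz inequality, give \eqref{second}.
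\end{proof}

\section{The Phase Diagram}

In this section $C_n$ may also depend on $(\beta,\lambda)$.

\begin{lemma}\label{fe}
In any labelled Gibbs measure, each value of $\tau_b$ has conditional probability at least $\epsilon_n>0$ given all the other labels.
\end{lemma}

\begin{proof}
Let $D$ be the union of the cells within distance $R_0$ of $b$. Condition also on the particles outside $D$. By \eqref{ls}, the Boltzmann factor of $q$ is at most $C^{|q\cap D|}$ times that of $q\setminus D$. Only the factors $\pi_{b'}\le1$ of adjacent blocks depend on $q\cap D$. If such a factor is positive at $q$, it is at least $e^{-Cn\ell^d}$ at $q\setminus D$, since removing particles preserves the caps. Hence $D$ is empty with a conditional probability bounded below. When $D$ is empty, each label of $b$ has probability at least $e^{-Cn\ell^d}$.
\end{proof}

\head{Periodic States}

Let $\mu$ be any Gibbs measure, and let $\sigma_0$ be stable. Let $\Lambda$ be a cube of $L^d$ blocks and $J$ the layer of blocks around it. Define $\tau'$ to be $\tau$ on $\Lambda$, $0$ on $J$, and $\sigma_0$ elsewhere. Then $J$ is part of an external contour $\Gamma_0$ of $\tau'$ whose hull contains $\Lambda$. The variable $Y=Y_{\Gamma_0}(\tau')$ depends only on the labels in $\Lambda$.

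By Lemma \ref{fe}, requiring $\tau=\tau'$ on the four layers around $\Lambda$ reduces $\mu(e^{\theta Y})$ by at most a factor $e^{C_nL^{d-1}}$. After this restriction the Markov property and \eqref{YJ} apply. Thus $\mu(e^{\theta Y})\le e^{C_nL^{d-1}}$, and Jensen's inequality gives
\begin{equation}\label{surf}
\mu(Y)\le C_nL^{d-1}.
\end{equation}
The stable regions $V_i$ of $\Gamma_0$, and the blocks adjacent to them, are in $\Lambda$, where $\tau'=\tau$. The event that a given set $V$ is one of them, with label $\sigma$, is determined by the labels outside $V^\circ$. So on this event the conditional law in $V$ is a $\sigma$-ensemble.

Suppose now that $\mu$ and the measures $\mu^\sigma$ are all invariant under a lattice $\mathcal L$. Let $\alpha_\sigma$ be the limit, along a subsequence $L\to\infty$, of the expected fraction of the points of $\mathcal L\cap\Lambda$ that belong to stable regions with label $\sigma$. Let $F$ depend on a cube $A$, and fix $R$. By \eqref{surf}, the expected fraction of $x\in\mathcal L\cap\Lambda$ for which $A_R+x$ is not contained in a stable region tends to zero. Average the translates of $F$ over these points, use \eqref{ins}, and let $L\to\infty$ and then $R\to\infty$. We obtain
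\begin{equation}\label{decomp}
\mu=\sum_{\sigma\text{ stable}}\alpha_\sigma\mu^\sigma .
\end{equation}

Take first $\mathcal L=\ell\mathbb Z^d$. Any translate of $\mu^\sigma$ is an extremal Gibbs measure invariant under this lattice. By \eqref{decomp} it equals some $\mu^{\sigma'}$, and by \eqref{second} $\sigma'=\sigma$. So $\mu^\sigma$ is invariant under all translations. The same argument now applies to its rotations and reflections. Consequently \eqref{decomp} holds for every periodic Gibbs measure.

\head{Uniqueness}

Suppose that $\sigma$ is the only stable label, and let $\mu$ be any Gibbs measure. Call a block \emph{wrong} if its label is not $\sigma$. A \emph{chain} is a sequence of wrong blocks with steps of length at most $3$.

Let $\Lambda_j=[-j,j]^d\subset\mathbb Z^d$, and fix $L$. Let $\mathcal C$ consist of $\Lambda_L^c$ and all blocks of chains in $\Lambda_L$ that start within distance $3$ of $\Lambda_L^c$. For $j\le L$, define $\mathcal C_j\subset\mathcal C$ in the same way, using only chains in $\Lambda_L\setminus\Lambda_j$.

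Fix $j\le L-3$ and condition on $\mathcal C_j=E$. The set $V=\{b:d(b,E)\ge2\}$ is simple, and $V^\circ=\{b:d(b,E)\ge4\}$. Let $J_0$ be the set of blocks of $\Lambda_j$ within distance $3$ of $E$. Let $J$ be the set of blocks of $V^\circ$ within distance $3$ of $J_0$. Then
\[
|J_0|+|J|\le C|E\cap\Lambda_{j+3}| .
\]
The conditioning does not involve the labels in $J_0\cup V^\circ$. It forces the label $\sigma$ on all blocks outside $E\cup J_0$ that are within distance $3$ of $E$.

Define $\tau'$ to be $\sigma$ outside $V^\circ$, $0$ on $J$, and $\tau$ on the rest of $V^\circ$. We claim that
\begin{equation}\label{chain}
|\mathcal C\setminus E|\le|J_0|+Y^J(\tau').
\end{equation}
Take a block of $\mathcal C\setminus(E\cup J_0)$ and a chain leading to it. After its last visit to $E\cup J_0$, the chain starts in $J$ and stays in $V^\circ$. Its blocks are then also wrong for $\tau'$. Together with their neighbors they form a connected set that meets $J$ and contains no $\sigma$-correct block of $\tau'$.

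Each block of $J$ is joined within $J$ to the edge of $V^\circ$, by a shortest path toward $J_0$. Hence it belongs to an external contour of $\tau'$. The connected set above cannot leave the hull of this contour or enter one of its stable regions, because both are bordered by $\sigma$-correct blocks. This proves \eqref{chain}.

The variable $Y^J(\tau')$ depends only on the labels in $V^\circ\setminus J$. By Lemma \ref{fe}, we may impose $\tau=\tau'$ on $J_0\cup J$ at a cost $\epsilon_n^{-|J_0|-|J|}$. The Markov property and \eqref{YJ} then give
\[
\mu\big(e^{\theta Y^J(\tau')}\,\big|\,\mathcal C_j=E\big)\le e^{C_n(|J_0|+|J|)}.
\]
Put $r_j=\mu(|\mathcal C\setminus\mathcal C_j|)$. Note that $\mathcal C_j\cap\Lambda_{j+3}\subset\mathcal C_j\setminus\mathcal C_{j+3}$. Jensen's inequality and \eqref{chain} therefore yield
\[
r_j\le C_n\,\mu(|\mathcal C_j\cap\Lambda_{j+3}|)\le C_n(r_{j+3}-r_j).
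\]
Iterating,
\[
r_j\le\Big(\frac{C_n}{1+C_n}\Big)^{\lfloor(L-j)/3\rfloor}(2L+1)^d .
\]
So for fixed $j$, the probability that $\mathcal C$ meets $\Lambda_j$ tends to zero as $L\to\infty$. Given $\mathcal C$, the law in $\{b:d(b,\mathcal C)\ge2\}$ is a $\sigma$-ensemble, and with probability tending to one this set contains $\Lambda_{j-1}$. By \eqref{ins}, letting $L\to\infty$ and then $j\to\infty$, we conclude that $\mu=\mu^\sigma$.

\head{The Densities}

Let $\bar\rho=\mu^\sigma(s(0))$, which is the density of $\mu^\sigma$ in the original units. The DLR equations and \eqref{ls} give
\[
\bar\rho=\rho_\sigma\,\mu^\sigma(e^{-\xi}),\qquad\xi=\int_{B(0)}\big[Du_n(s(r))-u'(\rho_\sigma)\big]dr\ge-C .
\]
By \eqref{second}, $\mu^\sigma(\xi^2)\le C/n$ and $\mu^\sigma(\xi)=u''(\rho_\sigma)(\bar\rho-\rho_\sigma)+O(1/n)$. Since $|e^{-\xi}-1+\xi|\le C\xi^2$, it follows that
\[
\big(1+\rho_\sigma u''(\rho_\sigma)\big)(\bar\rho-\rho_\sigma)=O(1/n).
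\]
The first factor is $\rho_\sigma f''(\rho_\sigma)\ge c$. Therefore
\begin{equation}\label{dens}
|\bar\rho-\rho_\sigma|\le C/n .
\end{equation}

We also need that the density is nondecreasing in $\lambda$. Let $\mu,\mu'$ be translation invariant Gibbs measures at $\lambda<\lambda'$, with the same $\beta$. Let $P,P'$ be the corresponding Gibbs kernels in a cube $D$ of side $L$, with boundary conditions drawn independently from $\mu$ and $\mu'$. Then
\[
\log\frac{dP'}{dP}=\beta(\lambda'-\lambda)|q\cap D|+\Theta(q)+\text{const}.
\]
Here $\Theta$ is an integral, over those $r$ whose ball meets the surface of $D$, of a polynomial in the local particle numbers. By \eqref{ls}, $|\Theta|$ has mean at most $C_nL^{d-1}$ under both kernels, after averaging over the boundary conditions. Relative entropies are nonnegative, so the logarithm has at least as large a mean under $P'$ as under $P$. Dividing by $L^d$ and letting $L\to\infty$ shows that the density of $\mu'$ is at least that of $\mu$.

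\head{Conclusion of the Proof}

In the strip, Lemma \ref{press} gives
\[
p_+-p_-=\ell^d\big[n\big(f(\rho_-)-f(\rho_+)\big)+O(1)\big].
\]
By \eqref{slope}, for each $\beta\in[\beta_1,\beta_2]$ this continuous function of $\lambda$ changes sign across the strip. All its zeros are within $C/n$ of $\lambda(\beta)$.

Suppose there were two zeros $\lambda<\lambda'$. Then $\mu^+$ would exist at $\lambda$ and $\mu^-$ at $\lambda'$. By \eqref{dens}, this contradicts the monotonicity of the density. So there is exactly one zero, which we call $\lambda(\gamma,\beta)$. Its graph is closed and bounded, so it is continuous in $\beta$.

At $\lambda=\lambda(\gamma,\beta)$ both labels are stable. Part (a) follows from Proposition \ref{pure}, \eqref{decomp}, \eqref{dens} and the bound $|\rho_\sigma-\rho_{\beta,\sigma}|\le C|\lambda-\lambda(\beta)|$. At every other point of $\mathcal K$, inside or outside the strip, exactly one label is stable, and the uniqueness argument gives (b). Part (c) consists of Proposition \ref{pure} and the invariance proved after \eqref{decomp}. \qed

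\end{document}
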